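\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\jb}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H{o} solitons in small Toeplitz potentials]
{Szeg\H{o} solitons in small Toeplitz potentials: a proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q51, 37K40, 47B35}
\keywords{Szeg\H{o} equation; soliton; effective dynamics; Toeplitz operators}

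\begin{abstract}
We give a short proof of Pocovnicu's theorem on the equation
\[
i\dt u=\Pi(|u|^2u)+\eps T_bu
\]
on the real line with soliton initial data. For real-valued $b\in H^1(\R)$ and
$0\le t\le c\,\eps^{-1/2}$, we show that the solution is within $C\eps(1+t)$, in $H^1$,
of the soliton driven by the exact effective dynamics. This contains the original theorem
and removes the restriction $\delta>\frac3{10}$ from its last assertion. The proof uses
conservation of mass and energy and Duhamel's formula for a transport equation.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Szeg\H{o} equation $i\dt u=\Pi(|u|^2u)$ is a Hamiltonian equation without
dispersion. It goes back to G\'erard and Grellier \cite{GG} on the circle, and to
Pocovnicu \cite{P1} on the line. On the line, $\Pi$ is the orthogonal projector from
$L^2(\R)$ onto the Hardy space $L^2_+$ of functions with Fourier support in $[0,\infty)$.
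We write
\[
H^s_+=H^s(\R)\cap L^2_+,\qquad (f_1,f_2)=\int_\R f_1\overline{f_2}\,dx,\qquad
\jb{f_1,f_2}=\Re(f_1,f_2).
\]

Put $\eta(x)=\frac1{x+i}$. To parameters $g=(a,\alpha,\phi,\mu)$, with $a,\phi\in\R$ and
$\alpha,\mu>0$, we associate the profile
\[
\eta_g(x)=\alpha e^{i\phi}\mu\,\eta(\mu(x-a))=\frac{\alpha e^{i\phi}}{x-a+i/\mu}.
\]
By \cite{P1}, these are the profiles of the solitons of the equation. Fix
$g_0=(a_0,\alpha_0,\phi_0,\mu_0)$. The soliton starting from $\eta_{g_0}$, which we call
the \emph{free soliton}, is
\begin{equation}\label{free}
S(t)=\eta_{g_*(t)},\qquad
g_*(t)=\Big(a_0+\frac{\alpha_0^2\mu_0}{2}t,\ \alpha_0,\
\phi_0-\frac{\alpha_0^2\mu_0^2}{4}t,\ \mu_0\Big).
\end{equation}

Let $b\in H^1(\R)$ be real-valued, and let $T_bu=\Pi(bu)$ be the Toeplitz operator with
symbol $b$. This paper concerns the Cauchy problem
\begin{equation}\label{PS}
\begin{cases}
i\dt u=\Pi(|u|^2u)+\eps T_bu,\\
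u(0)=\eta_{g_0},
\end{cases}
\end{equation}
for $u$ continuous in time with values in $H^{1/2}_+$. Its mass and Hamiltonian are
\[
Q(u)=\int|u|^2dx,\qquad H_b(u)=\frac14\int|u|^4dx+\frac\eps2\int b|u|^2dx.
\]
The \emph{effective dynamics}, derived in \cite{P2} by restricting $H_b$ to the family
$\{\eta_g\}$, is the system
\begin{equation}\label{eff}
\begin{cases}
\dot a=\frac{\alpha^2\mu}{2}
 -\frac{2\eps}{\pi\mu}\int b'(a+\frac x\mu)\frac x\mu|\eta(x)|^2dx,\\[3pt]
\dot\alpha=\frac{\eps\alpha}{\pi\mu}\int b'(a+\frac x\mu)|\eta(x)|^2dx,\\[3pt]
\dot\phi=-\frac{\alpha^2\mu^2}{4}-\frac\eps\pi\int b(a+\frac x\mu)|\eta(x)|^2dx
 -\frac\eps\pi\int b'(a+\frac x\mu)\frac x\mu|\eta(x)|^2dx,\\[3pt]
\dot\mu=-\frac{2\eps}{\pi}\int b'(a+\frac x\mu)|\eta(x)|^2dx.
\end{cases}
\end{equation}
Its solution with $\bar g(0)=g_0$ is denoted by
$\bar g=(\bar a,\bar\alpha,\bar\phi,\bar\mu)$. Our purpose is to give a simple proof of
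the following result, which is Theorem 1.1 of \cite{P2}.

\begin{theorem}[Pocovnicu]\label{thm:P}
Let $b\in H^1(\R)$ be real-valued with $b'\in L^1(\R)$, let $0<\delta<\frac12$, and let
$\eps>0$ be sufficiently small. Let $u$ solve \eqref{PS}. There are parameters
$g(t)=(a,\alpha,\phi,\mu)(t)$, with $g(0)=g_0$, such that the following assertions hold for
\[
0\le t\le T_{\eps,\delta}:=\frac{\delta}{6\ln c_0}\cdot\frac{1}{\eps^{\frac12-\delta}}
\ln\Big(\frac1\eps\Big).
\]
\begin{enumerate}
\item[(i)] $\|u(t)-\eta_{g(t)}\|_{H^{1/2}_+}\le C\eps^{\frac12+\frac\delta3}$.
\item[(ii)] $g$ satisfies each equation of \eqref{eff} up to an error
$O(\eps^{1+\frac{2\delta}3})$.
\item[(iii)] Each of $|a-\bar a|$, $|\alpha-\bar\alpha|$, $|\mu-\bar\mu|$ is at most
$\tilde c_0\delta\eps^{\frac12+\delta}\ln(\frac1\eps)$, and
$|\phi-\bar\phi|\le\tilde c_0\delta\eps^{2\delta}\ln(\frac1\eps)^2$.
\item[(iv)] If $\delta>\frac3{10}$, then
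$\|u(t)-\eta_{\bar g(t)}\|_{H^{1/2}_+}\le C\eps^{\frac12+\frac\delta3}$.
\end{enumerate}
Here $C$ is independent of $\eps$, and $c_0>1$ and $\tilde c_0$ depend only on
$\alpha_0,\mu_0$.
\end{theorem}

We obtain it from a single, stronger estimate.

\begin{theorem}\label{thm:main}
Let $b\in H^1(\R)$ be real-valued. There are $c\in(0,1)$ and $C>0$, depending only on
$\alpha_0$, $\mu_0$ and $\|b\|_{H^1}$, with the following property. If $0<\eps\le c$, then
\eqref{PS} has a unique solution on $[0,c\,\eps^{-1/2}]$, this solution takes values in
$H^1_+$, and
\begin{equation}\label{main}
\|u(t)-\eta_{\bar g(t)}\|_{H^1}\le C\eps(1+t),\qquad 0\le t\le c\,\eps^{-1/2}.
\end{equation}
\end{theorem}

On $[0,T_{\eps,\delta}]$ the error in \eqref{main} is
$O(\eps^{\frac12+\delta}\ln\frac1\eps)$. Hence (iv) holds for every
$\delta\in(0,\frac12)$, and Theorem \ref{thm:P} holds with $g=\bar g$, that is, with no
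error at all in (ii) and (iii). The hypothesis $b'\in L^1$ is not needed.

For nonlinear Schr\"odinger equations, the motion of a soliton in an external potential
was studied by Bronski and Jerrard \cite{BJ}, by Fr\"ohlich, Gustafson, Jonsson and Sigal
\cite{FGJS}, and by Holmer and Zworski \cite{HZ1,HZ2}, among others. The proof in
\cite{P2}, the only earlier proof of Theorem \ref{thm:P} known to us, follows \cite{HZ2}.
It constructs $g(t)$ from symplectic orthogonality conditions by the implicit function
theorem and derives modulation equations. It then differentiates a coercive quadratic form
of the remainder and iterates the resulting bound over $O(\ln\frac1\eps)$ time intervals.
Later work on the unperturbed equation, such as the soliton and breather resolution of
\cite{GG2}, relies on complete integrability, which we do not use.

Our starting point is that the Hamiltonian of \eqref{eff} keeps $\bar\mu$ within $O(\eps)$
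of $\mu_0$. As a result, $\eta_{\bar g(t)}$ is within $O(\eps(1+t))$ of the free soliton.
At the precision of Theorem \ref{thm:P} the two cannot be told apart, so it is enough to
compare $u$ with $S$, and no parameters need to be modulated.

In the frame of $S$, the difference $v$ between $u$ and $S$ solves $\dt v=i\Ll v+f$, where
$\Ll$ is the linearized operator at $\eta$. We work in the algebra $H^1$, where
$f=O(\eps)$ as long as $\|v\|_{H^1}\le\eps^{1/2}$. The function $v$ splits into four real
coordinates, tangent to the family of solitons, and a transversal part. Conservation of
$Q$ and $H_b$ shows that two of the coordinates are $O(\eps)$. The other two then have
time derivative $O(\eps)$. The transversal part solves a constant-coefficient transport
equation with source $O(\eps)$. Thus $v=O(\eps(1+t))$, and this closes the argument up to
times of order $\eps^{-1/2}$.

Several ingredients have earlier sources. The conjugation of $\Ll$ to a
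constant-coefficient operator by a Blaschke product, and the description of the
transversal space, appear in \cite[Section 5]{P2}, where they serve to prove coercivity.
Here they are reproved and used to integrate the equation. The invariance of the tangent
space and the two conserved quantities of \eqref{eff} can also be found in \cite{P2}.
Separating the linearized flow into a finite-dimensional secular part and a bounded part,
and controlling special directions by conservation laws, are classical ideas; see
Weinstein \cite{W1,W2}. Finally, Holmer and Zworski remark in \cite[Section 7]{HZ1} that a
Schr\"odinger soliton of fixed nonzero speed in a weak delta potential is approximated by
the free one. The proof below does not depend on any result of these papers.

Section \ref{sec:eff} compares the effective dynamics with the free soliton. Section
\ref{sec:frame} derives the equation for $v$, and Section \ref{sec:lin} gives the
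properties of $\Ll$ that we need. The estimate for $v$ is in Section \ref{sec:est}, and
the two theorems are deduced in Section \ref{sec:proof}. Implicit constants in $\lesssim$
and $O(\cdot)$ depend only on $\alpha_0$, $\mu_0$ and $\|b\|_{H^1}$.

\section{Effective dynamics}\label{sec:eff}

\begin{proposition}\label{prop:ode}
If $\eps$ is small enough, depending only on $\alpha_0$, $\mu_0$ and $\|b\|_{H^1}$, then
$\bar g$ is defined for all $t\ge0$, and
\[
\|\eta_{\bar g(t)}-S(t)\|_{H^1}\lesssim\eps(1+t).
\]
\end{proposition}

\begin{proof}
We omit the bars. Consider the Poisson integral
\[
V(a,\mu)=\frac1\pi\int b\Big(a+\frac x\mu\Big)|\eta(x)|^2dx
=\int b(y)\,k(y-a,\mu)\,dy,\qquad k(s,\mu)=\frac{\mu}{\pi(1+\mu^2s^2)}.
\]
It is smooth for $\mu>0$. Since $\int k\,ds=1$ and $|\mu\,\partial_\mu k|\le k$, both
$|V|$ and $|\mu V_\mu|$ are at most $\|b\|_{L^\infty}$. The first integral may be
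differentiated under the integral sign, because $b'$, $|\eta|^2$ and $x|\eta|^2$ lie in
$L^2$. With $m=\alpha^2\mu$, the system \eqref{eff} therefore reads
\[
\dot a=\frac m2+2\eps V_\mu,\qquad
\dot\alpha=\frac{\eps\alpha}{\mu}V_a,\qquad
\dot\phi=-\frac{m\mu}4-\eps V+\eps\mu V_\mu,\qquad
\dot\mu=-2\eps V_a.
\]
The second and fourth equations give $\dot m=0$. The first and fourth then give
\[
\frac{d}{dt}\big(m\mu+4\eps V\big)=(m+4\eps V_\mu)\dot\mu+4\eps V_a\dot a
=2\dot a\dot\mu-2\dot\mu\dot a=0.
\]
Hence $|\mu-\mu_0|\le8\eps\|b\|_{L^\infty}/m$. For small $\eps$ it follows that
$\alpha=\sqrt{m/\mu}=\alpha_0+O(\eps)$, and that
\[
\dot a=\frac m2+O(\eps),\qquad \dot\phi=-\frac{m\mu_0}4+O(\eps).
\]
So the solution is global and, by \eqref{free}, it is within $O(\eps(1+t))$ of $g_*(t)$.
Finally, the partial derivatives of $g\mapsto\eta_g$ are bounded in $H^1$, uniformly in
$a$ and $\phi$, when $\alpha$ and $\mu$ stay in compact subintervals of $(0,\infty)$.
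\end{proof}

\section{Evolution in the frame of the free soliton}\label{sec:frame}

We begin with the standard facts that allow us to work in $H^1$.

\begin{lemma}\label{lem:cauchy}
The problem \eqref{PS} has a maximal solution $u\in C^1([0,T^*);H^1_+)$, and
$\|u(t)\|_{H^1}$ is unbounded if $T^*<\infty$. This solution conserves $Q$ and $H_b$. Any
solution $\tilde u\in C([0,T];H^{1/2}_+)$ of \eqref{PS} equals $u$ on
$[0,T]\cap[0,T^*)$.
\end{lemma}

\begin{proof}
The space $H^1(\R)$ is an algebra and $\Pi$ is bounded on it. So \eqref{PS} is an ordinary
differential equation in $H^1_+$ whose right-hand side is Lipschitz on bounded sets, and
Picard's theorem gives the first assertion. Moreover,
\[
\frac d{dt}Q(u)=2\Im\int(|u|^2+\eps b)|u|^2dx=0,\qquad
\frac d{dt}H_b(u)=\jb{i\dt u,\dt u}=0.
\]
Since $H^{1/2}\subset L^6$, the difference $w=\tilde u-u$ is $C^1$ with values in $L^2$,
and
\[
\frac12\frac d{dt}\|w\|_{L^2}^2=\Im\int(|\tilde u|^2-|u|^2)u\bar w\,dx
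\le2\|u\|_{L^\infty}^2\|w\|_{L^2}^2+\|u\|_{L^\infty}\|w\|_{L^3}^3.
\]
As $\|w\|_{L^3}^3\lesssim\|w\|_{H^{1/6}}^3\le\|w\|_{H^{1/2}}\|w\|_{L^2}^2$, Gronwall's
lemma gives $w=0$.
\end{proof}

The substitution
\begin{equation}\label{scaling}
u(t,x)=\alpha_0e^{i\phi_0}\mu_0\,u_1\big(\alpha_0^2\mu_0^2t,\ \mu_0(x-a_0)\big)
\end{equation}
turns \eqref{PS} into the same problem for $u_1$, with datum $\eta$ and potential
$(\alpha_0\mu_0)^{-2}b(a_0+\cdot/\mu_0)$. It also maps the two free solitons to each
other. Until the end of Section \ref{sec:est} we therefore assume that
\[
u(0)=\eta,\qquad S(t,x)=e^{-it/4}\eta(x-t/2).
\]

We have $\eta'=-\eta^2$ and $\eta\bar\eta=\frac i2(\eta-\bar\eta)$, while
$\Pi\eta^n=\eta^n$ and $\Pi\bar\eta^n=0$ for $n\ge1$. These relations give, successively,
\begin{equation}\label{table}
\begin{aligned}
\Pi(\eta\bar\eta)&=\tfrac i2\eta,
&\qquad \Pi(\eta^2\bar\eta)&=\tfrac i2\eta^2+\tfrac14\eta,\\
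\Pi(\eta^3\bar\eta)&=\tfrac i2\eta^3+\tfrac14\eta^2-\tfrac i8\eta,
&\qquad \Pi(\eta^2\bar\eta^2)&=-\tfrac14\eta^2+\tfrac i4\eta.
\end{aligned}
\end{equation}
In particular, $\Pi(|\eta|^2\eta)+\frac i2\eta'-\frac14\eta=0$. Define $v$ by
\[
u(t,x)=e^{-it/4}(\eta+v)(t,x-t/2),
\]
so that $\|v(t)\|_{H^1}=\|u(t)-S(t)\|_{H^1}$. Then $v$ is continuous with values in
$H^1_+$ and $C^1$ with values in $L^2$. Expanding the cubic term in \eqref{PS}, we find
\begin{equation}\label{v}
\dt v=i\Ll v+f,\qquad v(0)=0,
\end{equation}
where
\begin{align}
\Ll v&=-\tfrac i2\dx v+\tfrac14v-\Pi\big(2|\eta|^2v+\eta^2\bar v\big),\label{L}\\
f&=-i\Pi\Big(2\eta|v|^2+\bar\eta v^2+|v|^2v
+\eps\,b(\cdot+\tfrac t2)(\eta+v)\Big).\label{f}
\end{align}

\section{The linearized operator $\Ll$}\label{sec:lin}

The operator $\Ll$ is $\R$-linear, and it is symmetric on $H^1_+$ with respect to
$\jb{\cdot,\cdot}$. Set
\[
\psi_1=\eta,\qquad\psi_2=i\eta^2,\qquad\theta(x)=\Big(\frac{x-i}{x+i}\Big)^2.
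\]
Since $|\theta|=1$ and $\theta'=4i|\eta|^2\theta$, multiplication by $\theta$ or
$\bar\theta$ is bounded on $H^1$.

\begin{lemma}\label{lem:L}
We have
\begin{equation}\label{Lpsi}
\Ll\psi_1=-\tfrac12\psi_1-\psi_2,\qquad\Ll\psi_2=-\tfrac12\psi_1-\tfrac12\psi_2.
\end{equation}
Moreover, every $v\in H^1_+$ satisfies
\begin{gather}
\Pi(\bar\theta\,\Ll v)=\big(-\tfrac i2\dx+\tfrac14\big)\Pi(\bar\theta v),\label{conj}\\
\|v\|_{H^1}\lesssim|(v,\psi_1)|+|(v,\psi_2)|+\|\Pi(\bar\theta v)\|_{H^1}.\label{norm}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Lpsi}, insert \eqref{table} into
\[
\Ll\psi_1=\tfrac i2\eta^2+\tfrac14\eta-3\Pi(\eta^2\bar\eta),\qquad
\Ll\psi_2=-\eta^3+\tfrac i4\eta^2-2i\Pi(\eta^3\bar\eta)+i\Pi(\eta^2\bar\eta^2).
\]

Multiplication by $\theta$ preserves $L^2_+$, so $\Pi\theta\Pi=\theta\Pi$. Taking adjoints
gives $\Pi\bar\theta\Pi=\Pi\bar\theta$. Hence the projector in \eqref{L} may be dropped
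when computing $\Pi(\bar\theta\Ll v)$. Now
\[
\bar\theta\big(-\tfrac i2\dx v-2|\eta|^2v\big)=-\tfrac i2\dx(\bar\theta v),\qquad
\Pi(\bar\theta\eta^2\bar v)=\Pi\big(\overline{\eta^2v}\big)=0,
\]
which proves \eqref{conj}.

Extend $v$ holomorphically to the upper half-plane. By Cauchy's formula,
$(v,\eta)=2\pi i\,v(i)$ and $(v,\eta^2)=2\pi i\,v'(i)$. The space $\theta L^2_+$ consists
of the elements of $L^2_+$ vanishing to second order at $i$, so its orthogonal complement
in $L^2_+$ is $E=\operatorname{span}_\C\{\psi_1,\psi_2\}$. The orthogonal projector onto
$\theta L^2_+$ is $\theta\Pi\bar\theta$. Thus $v=r+\theta\,\Pi(\bar\theta v)$, where
$r\in E$ and $(r,\psi_j)=(v,\psi_j)$ for $j=1,2$. All norms on the finite-dimensional
space $E\subset H^1$ are equivalent, and \eqref{norm} follows.
\end{proof}

\section{Main estimate}\label{sec:est}

\begin{proposition}\label{prop:main}
There is $K\ge1$, depending only on $\|b\|_{H^1}$, with the following property. If
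$0<\eps\le1$, $T<T^*$, and $\|v(t)\|_{H^1}\le\eps^{1/2}$ on $[0,T]$, then
\[
\|v(t)\|_{H^1}\le K\eps(1+t)\qquad\text{on }[0,T].
\]
\end{proposition}

\begin{proof}
By \eqref{f} and the algebra property of $H^1$, we have $\|f\|_{H^1}\lesssim\eps$ on
$[0,T]$. Write
\[
(v,\psi_j)=q_j+ip_j\quad\text{with }q_j,p_j\in\R,\qquad h=\Pi(\bar\theta v).
\]
In view of \eqref{norm}, it suffices to bound $q_j$, $p_j$ and $h$.

\smallskip
\emph{The coordinates $q_j$.} Conservation of $Q$ gives
$\|\eta+v\|_{L^2}=\|\eta\|_{L^2}$, that is,
\[
2q_1=-\|v\|_{L^2}^2=O(\eps).
\]
Conservation of $H_b$ gives
\[
\frac14\int\big(|\eta+v|^4-|\eta|^4\big)dx
=\frac\eps2\int b\big(|\eta|^2-|u|^2\big)dx=O(\eps).
\]
The left-hand side equals $\jb{v,\Pi(|\eta|^2\eta)}+O(\|v\|_{H^1}^2)$, and by
\eqref{table} this is $\frac14q_1+\frac12q_2+O(\eps)$. Therefore
$|q_1|+|q_2|\lesssim\eps$.

\smallskip
\emph{The coordinates $p_j$.} By \eqref{v} and the symmetry of $\Ll$,
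\[
\dot p_j=\Im(i\Ll v+f,\psi_j)=\jb{v,\Ll\psi_j}+O(\eps).
\]
By \eqref{Lpsi}, $\jb{v,\Ll\psi_j}$ is a fixed linear combination of $q_1$ and $q_2$.
Hence $\dot p_j=O(\eps)$. Since $p_j(0)=0$, we get $|p_j(t)|\lesssim\eps t$.

\smallskip
\emph{The transversal part $h$.} By \eqref{v} and \eqref{conj},
\[
\dt h=\tfrac12\dx h+\tfrac i4h+\Pi(\bar\theta f),\qquad h(0)=0.
\]
The homogeneous equation has the propagator $h\mapsto e^{it/4}h(\cdot+t/2)$, which is an
isometry of $H^1$. Duhamel's formula therefore gives
\[
\|h(t)\|_{H^1}\le\int_0^t\|\Pi(\bar\theta f(s))\|_{H^1}\,ds\lesssim\eps t.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:P} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $u(0)=\eta$. Let $\eps^{1/2}\le\frac1{4K}$ and
$T_0=\frac1{4K}\eps^{-1/2}$, so that $K\eps(1+T_0)\le\frac12\eps^{1/2}$. The function
$\|v(t)\|_{H^1}$ is continuous and vanishes at $t=0$. By Proposition \ref{prop:main},
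there can be no first time in $[0,T_0]\cap[0,T^*)$ at which it equals $\eps^{1/2}$.
Lemma \ref{lem:cauchy} then gives $T^*>T_0$ and uniqueness on $[0,T_0]$, and Proposition
\ref{prop:main} gives
\[
\|u(t)-S(t)\|_{H^1}\le K\eps(1+t),\qquad0\le t\le T_0.
\]
For general $g_0$, the scaling \eqref{scaling} yields the same conclusion with constants
depending on $\alpha_0$, $\mu_0$ and $\|b\|_{H^1}$. Combining it with Proposition
\ref{prop:ode} proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Fix any $c_0>1$, for instance $c_0=e$, and take $g=\bar g$. Then (ii) and (iii) hold with
zero error. With $\sigma=\delta\ln(1/\eps)$, we have
\begin{equation}\label{times}
\eps^{1/2}\,T_{\eps,\delta}=\frac{\sigma e^{-\sigma}}{6\ln c_0},\qquad
\eps\,T_{\eps,\delta}=\frac{\sigma e^{-2\sigma/3}}{6\ln c_0}\,\eps^{\frac12+\frac\delta3}.
\end{equation}
As $\eps\to0$ we have $\sigma\to\infty$. Hence $T_{\eps,\delta}\le c\,\eps^{-1/2}$ for
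small $\eps$, and $\eps(1+T_{\eps,\delta})=o(\eps^{\frac12+\frac\delta3})$. Theorem
\ref{thm:main} now shows that, for small $\eps$ and $0\le t\le T_{\eps,\delta}$,
\[
\|u(t)-\eta_{\bar g(t)}\|_{H^{1/2}_+}\le\|u(t)-\eta_{\bar g(t)}\|_{H^1}
\le\eps^{\frac12+\frac\delta3}.
\]
This proves (i) and (iv), for every $\delta\in(0,\frac12)$.
\end{proof}

\begin{remark}
In the last proof the constants are absolute, while the smallness of $\eps$ depends on
$\delta$ and on the data. Alternatively, choose $c_0$ so that $6\ln c_0\ge1/c$, with $c$
as in Theorem \ref{thm:main}. The functions $\sigma e^{-\sigma}$ and
$\sigma e^{-2\sigma/3}$ are bounded by $1$ for $\sigma\ge0$. So \eqref{times} gives
(i)--(iv) for all $\eps\le c$ and all $\delta\in(0,\frac12)$ at once, with constants
depending only on $\alpha_0$, $\mu_0$ and $\|b\|_{H^1}$.
\end{remark}

\end{document}
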